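\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm,sectsty}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[boxed]{algorithm} \floatname{algorithm}{Figure}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\sectionfont{\large}
\subsectionfont{\normalsize}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\{0,1\}}
\newcommand{\AM}{{\mathcal{AM}}}
\newcommand{\MA}{{\mathcal{MA}}}
\newcommand{\DISJ}{{\mathsf{DISJ}}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Shorter Merlin-Arthur Proofs of Set Disjointness}
\author{Claude}
\date{Autonomous unpublished manuscript}
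\maketitle

\begin{abstract}
  The $\MA$ communication complexity of \emph{Set Disjointness} on $n$
  elements is $\Omega(\sqrt n)$ (Klauck, 2003), and the best upper
  bound has been $O(\sqrt{n\log n\log\log n})$ (Chen, 2018). We give a
  protocol of cost $O(\sqrt{n\log n})$. For every $2\le t\le n$, it
  uses a single message of $O(t)$ bits and a proof of
  $O(\frac nt\log t)$ bits.

  The protocol comes from a canonical $\AM$ protocol that reaches cost
  $O(\sqrt n)$, optimal for online protocols, once Merlin is shown
  $\lceil\log\log n\rceil$ random bits. We also show that the $\MA$
  complexity is $\Theta(\sqrt n)$ when the sets are promised to share
  at most $n^{1/2-\eta}$ elements, for any constant $0<\eta\le1/2$.

  For general $\MA$ protocols and general inputs, a gap of
  $\sqrt{\log n}$ remains. We prove that it cannot be narrowed by
  linear sketches of the intersection modulo a constant. With such a
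  sketch given for free, the complexity is $\Theta(\sqrt{n\log n})$.
\end{abstract}

\section{Introduction}
In the two-party communication model, Alice and Bob hold separate
inputs and want to compute a function of both while exchanging few
bits. A basic problem in this model is \emph{Set Disjointness}: the
inputs are sets $x,y\subseteq[n]$, and the players must decide whether
$x\cap y$ is empty. This takes $\Omega(n)$ bits, even with randomness
\cite{KS92,Raz92}.

An untrusted prover changes the picture. Klauck \cite{Kla03} proved
that a Merlin-Arthur protocol for the problem has cost
$\Omega(\sqrt n)$, counting both the proof and the communication.
Aaronson and Wigderson \cite{AW09} then found a protocol of cost
$O(\sqrt n\log n)$. Their protocol underlies work on verifiable data
streams \cite{CCMT14,GR15}, proofs of proximity \cite{GR18}, and
hardness of approximation \cite{ARW17,Rub18}. Its overhead was reduced
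by Chen \cite{Che20}, who obtained cost
$O(\sqrt{n\log n\log\log n})$. The exact complexity has remained open.

In this work we lower the upper bound to $O(\sqrt{n\log n})$. We do
not close the gap to Klauck's bound in general. We do close it when
the intersection is promised to be moderately small, and for online
protocols with a few public coins. We also show that our bound is
tight for the method that we use.

\subsection{Arthur-Merlin Probabilistic Proof Systems}
In an $\MA$ protocol a prover, Merlin, sees both inputs and sends a
proof. Alice and Bob then check the proof using coins that Merlin
could not predict. A true claim must have a proof that is usually
accepted, and every proof of a false claim must usually be rejected.

Gur and Raz \cite{GR15} considered a stronger system, in which a
common random string is drawn before the proof is written, and the
verifier may still toss hidden coins afterwards. We follow them in
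calling this system $\AM$; it also appears under the name AMA. We will
keep track of the length $\rho$ of the common string, so that $\MA$ is
the case $\rho=0$.

\subsection{Communication Complexity and the \emph{Set Disjointness} Problem}
The protocols of \cite{AW09,Rub18,Che20} all certify disjointness by
counting. They arrange the universe in rows, and Merlin proves how
many common elements lie in each row. To avoid mistaking a nonzero
count for zero, they compute the counts modulo a large prime or modulo
many small ones. This arithmetic is the source of their overhead.

Counting modulo $2$ has no such overhead, since algebraic-geometry
codes verify parities at cost $O(\sqrt n)$ \cite{Rub18}. However, a
parity misses an intersection that has an even number of elements in
every row. The question is how cheaply parities can be made to detect
\emph{every} nonempty intersection.

\subsection{Our Results}
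We prove the following.
\begin{enumerate}
\item A canonical $\AM$ protocol for \emph{Set Disjointness}, which
  trades off communication, proof length, and public coins.
\item An $O(\sqrt{n\log n})$ upper bound on the $\MA$ complexity of
  the problem, in both the communication and the data stream models.
\item A matching lower bound for protocols that are given a linear
  sketch of $x\cap y$ modulo a constant.
\end{enumerate}

The canonical protocol takes parameters $2\le t\le n$ and $\rho\ge0$.
It communicates $O(t)$ bits, and its proof has length
\begin{align*}
  O\Big(\frac nt\Big(1+\frac{\log t}{2^\rho}\Big)\Big).
\end{align*}
It has perfect completeness. It is also \emph{online}: Alice sends one
message and never reads the proof.

For $\rho=0$ this is an $\MA$ protocol, which compares with earlier
ones as follows.
\begin{center}
  \renewcommand{\arraystretch}{1.3}
  \begin{tabular}{l|c}
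    & Total cost \\ \hline
    Aaronson and Wigderson \cite{AW09} & $O(\sqrt n\log n)$ \\
    Chen \cite{Che20} & $O(\sqrt{n\log n\log\log n})$ \\
    This work & $O(\sqrt{n\log n})$ \\ \hline
    Lower bound \cite{Kla03} & $\Omega(\sqrt n)$
  \end{tabular}
\end{center}
For $\rho=\lceil\log\log n\rceil$ the cost is $O(\sqrt n)$, and no
online $\AM$ protocol does better. Without any public coins, we get
the tight bound $\Theta(\sqrt n)$ under the promise
$|x\cap y|\le n^{1/2-\eta}$.

For the lower bound, we give the players a trusted $W$-bit linear
sketch of $x\cap y$ modulo a constant, and let them follow it with any
randomized protocol of $T$ bits. We show that
$T+W=\Omega(\sqrt{n\log n})$. If the sketch may be chosen using $\rho$
public coins, then cost $O(\sqrt n)$ requires
$\rho\ge\log\log n-O(1)$. This is a lower bound for the method, and
not for all $\MA$ protocols.

\subsection{Techniques}
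Our starting point is the main idea of Gur and Raz \cite{GR15}. They
replace a disjunction by random linear tests over a small field, as in
the method of Razborov and Smolensky \cite{Raz87,Smo87}. This lets
them run the protocol of \cite{AW09} in small characteristic. The
price is that Merlin must see the random tests but must not choose
them, so they obtain an $\AM$ protocol.

We apply this idea to the disjunction $\bigvee_i(x_i\wedge y_i)$. One
can turn the resulting $\AM$ protocol into an $\MA$ protocol by asking
Merlin to answer every possible random choice. This multiplies the
proof length by the number of choices. A family of tests that works
for all $2^n-1$ nonempty intersections must contain $n$ linear forms
in total, which erases the whole saving.

We avoid this by using linear tests only for \emph{small}
intersections. Arrange the universe in $w\approx n/t$ rows of length
$t$. If $|x\cap y|=\Omega(w)$, then a typical arrangement has common
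elements in a constant fraction of its rows, and the players can find
one by exchanging a few random rows. If the intersection is smaller,
then a typical arrangement has a row with exactly one common element,
and the parity of that row exposes it. Both cases follow from one
expansion property of sets of size $O(w)$. There are few such sets, so
$O(\log t)$ fixed arrangements suffice. Merlin proves that all rows
are even in all of these arrangements, and the players check one of
them. All the arithmetic takes place in a field of constant size.

For the lower bound, we use the sunflower lemma to find many disjoint
sets, each of size $O(W/\log n)$, on which the sketch vanishes. On
inputs that are unions of these sets the sketch says nothing. The
players must then solve \emph{Set Disjointness} on
$\Omega(n\log n/W)$ elements unaided.

\subsection{Related Work}
Merlin-Arthur communication was introduced by Babai, Frankl and Simon
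\cite{BFS86}, and its online version by Chakrabarti et al.\
\cite{CCMT14}. No $\omega(\sqrt n)$ lower bound is known for an
explicit function in either version (see \cite{GS24,Wat26}). Showing
that our protocol is optimal in general would therefore break this
barrier.

The closest works are those of Rubinstein \cite{Rub18} and Chen
\cite{Che20}. Rubinstein introduced algebraic-geometry codes to this
problem, and obtained communication $O(t\log t)$ with a proof of
length $O(\frac nt\log t)$. Our verification of parities is his. Chen
combined these codes with the Chinese remainder theorem. Both
protocols are explicit, and Chen's also computes $|x\cap y|$ exactly.
Ours uses arrangements found by the probabilistic method, and it does
not improve the bound for counting.

If the number of public coins is not limited, an $O(\sqrt n)$ $\AM$
protocol already follows by combining \cite{GR15} with \cite{Rub18}.
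The new point is that $\log\log n$ coins are enough. Isolating an
element by hashing goes back to Valiant and Vazirani \cite{VV86}, and
our arrangements form a standard unique-neighbor expander. Combining
sampling for dense vectors with linear tests for sparse ones is close
in spirit to the work of Naor and Naor \cite{NN93}.

\section{Preliminaries}
Logarithms are to base $2$. We identify a set with its indicator
vector.

\subsection{Communication Complexity}
\subsubsection{MA and AM Communication Complexity}
Let $f$ be a possibly partial Boolean function of a pair $(x,y)$. A
protocol with $\rho$ public coins has three steps. First, a uniform
string $r\in\B^\rho$ is shown to Merlin, Alice and Bob. Next, Merlin
sends a proof $\omega$ that may depend on $x$, $y$ and $r$. Last,
Alice and Bob communicate using shared coins that are hidden from
Merlin, and Bob accepts or rejects. Put
\begin{align*}
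  \val(x,y)=\E_r\Big[\max_\omega\ \Pr[\text{Bob accepts}]\Big],
\end{align*}
where the probability is over the hidden coins.

\begin{definition}
  Such a protocol is an $\AM_\rho(T,W)$ protocol for $f$ if Alice and
  Bob exchange at most $T\ge1$ bits, proofs have at most $W\ge1$ bits,
  and the following hold.
  \begin{enumerate}
  \item \textbf{Completeness}: if $f(x,y)=1$ then $\val(x,y)\ge2/3$.
  \item \textbf{Soundness}: if $f(x,y)=0$ then $\val(x,y)\le1/3$.
  \end{enumerate}
  Its \emph{cost} is $T+W$. An $\MA$ protocol is an $\AM_0$ protocol.
  A protocol is \emph{online} if only Bob reads the proof and the
  communication is a single message from Alice to Bob.
\end{definition}

\subsubsection{The \emph{Set Disjointness} Problem}
\begin{definition}
  For $x,y\subseteq[n]$, let $\DISJ_n(x,y)=1$ if $x\cap y=\emptyset$,
  and $0$ otherwise. Let $\DISJ_n^{\le k}$ be its restriction to pairs
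  with $|x\cap y|\le k$.
\end{definition}

We use two known lower bounds.
\begin{theorem}[\cite{KS92,Raz92}]
  \label{thm:ks}
  Every public-coin protocol for $\DISJ_n$ with constant error smaller
  than $1/2$ communicates $\Omega(n)$ bits.
\end{theorem}

\begin{theorem}[\cite{Kla03}]
  \label{thm:klauck}
  Every $\MA$ protocol for $\DISJ_n^{\le1}$ has cost $\Omega(\sqrt n)$.
\end{theorem}
The promise in Theorem~\ref{thm:klauck} comes from its proof, which
applies the rectangle bound of \cite{Raz92} to pairs with at most one
common element.

\subsection{Function Fields and Sunflowers}
\begin{theorem}[Garcia and Stichtenoth \cite{GS96}]
  \label{thm:gs}
  For every prime power $\ell$ and every $i\ge1$, there is an
  algebraic function field with constant field $\F_{\ell^2}$, genus at
  most $\ell^i$, and at least $(\ell-1)\ell^i$ rational places.
\end{theorem}

For a divisor $D$, let $L(D)$ be its Riemann-Roch space. If the genus
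is $g$ and $\deg D\ge2g-1$, then $\dim L(D)=\deg D-g+1$
(see \cite{Sti09}). If $Q$ is a rational place, then a nonzero element
of $L(mQ)$ has at most $m$ zeros.

A \emph{sunflower} with $M$ petals is a family of $M$ distinct sets
whose pairwise intersections all equal one set $K$. Its \emph{petals}
are its members with $K$ removed. The next bound refines that of
\cite{ALWZ21}.

\begin{theorem}[Bell, Chueluecha and Warnke \cite{BCW21}]
  \label{thm:sunflower}
  There is a constant $C$ such that for all $M,k\ge2$, every family of
  at least $(CM\log k)^k$ sets of size $k$ contains a sunflower with
  $M$ petals.
\end{theorem}

\section{The Canonical AM Protocol}
\label{sec:canonical}
This section is devoted to the following theorem.

\begin{theorem}
  \label{thm:main}
  For all integers $2\le t\le n$ and $\rho\ge0$, there is an online
  $\AM_\rho(T,W)$ protocol for $\DISJ_n$ with perfect completeness,
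  where
  \begin{align*}
    T=O(t),\qquad
    W=O\Big(\frac nt\Big(1+\frac{\log t}{2^\rho}\Big)\Big).
  \end{align*}
\end{theorem}

\begin{proof}
  Put $w=256\lceil n/(256t)\rceil$, so that $w=O(n/t)$. After adding
  elements that belong to neither set, we may take the universe to be
  $[w]\times[t]$. Write $z=x\cap y$.

  A \emph{layout} is a tuple $\pi=(\pi^1,\ldots,\pi^t)$ of
  permutations of $[w]$. It places the element $(i,c)$ in row
  $\pi^c(i)$ and column $c$. Each of the $w$ rows thus receives
  exactly one element from each column. We say that $\pi$
  \emph{spreads} a set $S$ if $S$ meets more than $|S|/2$ rows. We
  begin by finding a few layouts that spread all small sets.

  \begin{lemma}
    \label{lem:spread}
    Let $k,d$ be positive integers. Suppose that
    $\gamma=w/(128k)\ge2$ and
    \begin{align}
      \label{eq:d}
      d\ge8+\frac{8(11+\log t)}{\log\gamma}.
    \end{align}
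    Then there are layouts $\pi_1,\ldots,\pi_d$ such that every
    nonempty set of size at most $k$ is spread by more than $3d/4$ of
    them.
  \end{lemma}

  \begin{proof}
    Choose all $dt$ permutations independently and uniformly. A
    singleton is always spread, so fix a set $S$ of size $j$ with
    $2\le j\le k$.

    Consider one layout, and reveal the rows of the elements of $S$
    one at a time. Call an element a \emph{repeat} if its row already
    contains an earlier element of $S$. Given the past, the next row
    is uniform among at least $w-j\ge w/2$ rows, of which fewer than
    $j$ are occupied. The next element is therefore a repeat with
    probability at most $2j/w$. If $S$ is not spread then it has at
    least $j/2$ repeats. A union bound over their positions gives
    \begin{align*}
      \Pr[S\text{ is not spread}]
      \le2^j\Big(\frac{2j}w\Big)^{j/2}
      =\Big(\frac{8j}w\Big)^{j/2}.
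    \end{align*}

    Put $\beta=128j/w\le1/\gamma$. Since $j\ge2$, we have
    $2^d\le16^{jd/8}$. Hence the probability that at least $d/4$ of
    the layouts fail to spread $S$ is at most
    \begin{align*}
      2^d\Big(\frac{8j}w\Big)^{jd/8}\le\beta^{jd/8}.
    \end{align*}
    There are at most $(ewt/j)^j=(128et/\beta)^j$ sets of size $j$. By
    (\ref{eq:d}) we have $\gamma^{d/8-1}\ge2^{11}t$. The probability
    that some set of size $j$ violates the lemma is thus at most
    \begin{align*}
      \big(128et\cdot\beta^{d/8-1}\big)^j\le\Big(\frac e{16}\Big)^j.
    \end{align*}
    The sum of these bounds over $j\ge2$ is smaller than $1$.
  \end{proof}

  Set $k=w/256$, so that $\gamma=2$. Let $d$ be the least power of $2$
  that is at least $96+8\log t$, and fix layouts $\pi_1,\ldots,\pi_d$
  as in Lemma~\ref{lem:spread}.

  Next we need a code that can be multiplied, over a field of constant
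  size. Such codes go back to Chudnovsky and Chudnovsky \cite{CC88},
  and we use them as in \cite{Rub18}. Let $\F=\F_{1024}$.

  \begin{lemma}
    \label{lem:code}
    There are a set $E$ of size $O(w)$, a linear space $\cP$ of
    functions from $E$ to $\F$, functions
    $\lambda_1,\ldots,\lambda_w:E\to\F$, and linear maps
    $\varphi_1,\ldots,\varphi_w:\cP\to\F$, such that:
    \begin{enumerate}
    \item Every pointwise product $\lambda_i\lambda_j$ lies in $\cP$.
      Moreover, $\varphi_h(\lambda_i\lambda_j)$ is $1$ if $h=i=j$, and
      $0$ otherwise.
    \item Every nonzero $P\in\cP$ vanishes on at most a quarter of
      $E$.
    \end{enumerate}
  \end{lemma}

  \begin{proof}
    Let $N$ be the power of $32$ with $w\le N<32w$.
    Theorem~\ref{thm:gs}, with $\ell=32$, gives a function field over
    $\F$ of genus $g\le N$ with at least $31N$ rational places. Choose
    distinct rational places $Q,Q_1,\ldots,Q_w$, and a set $E$ of
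    $25N$ further rational places.

    Evaluation at $Q_1,\ldots,Q_w$ maps $L(3NQ)$ to $\F^w$, with
    kernel $L(3NQ-\sum_hQ_h)$. Both divisors have degree at least
    $2N\ge2g$, so the two dimensions differ by exactly $w$. The map is
    therefore onto. Choose $\lambda_i\in L(3NQ)$ with
    $\lambda_i(Q_i)=1$, and $\lambda_i(Q_h)=0$ for $h\ne i$.

    Let $\cP=L(6NQ)$ and $\varphi_h(P)=P(Q_h)$. The first property is
    immediate. A nonzero element of $\cP$ has at most $6N<|E|/4$ zeros.
    This gives the second property, and lets us identify each element
    of $\cP$ with its restriction to $E$.
  \end{proof}

  Fix $a\in[d]$. Let $x^a_{h,c}\in\B$ indicate whether the element
  that $\pi_a$ places in row $h$ and column $c$ belongs to $x$. Define
  $y^a_{h,c}$ likewise, and put
  \begin{align}
    \label{eq:encode}
    X^a_c=\sum_{h=1}^wx^a_{h,c}\lambda_h,\qquad
    Y^a_c=\sum_{h=1}^wy^a_{h,c}\lambda_h,\qquad
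    P_a=\sum_{c=1}^tX^a_cY^a_c.
  \end{align}
  Let $\cP_0$ be the subspace of $\cP$ on which all the $\varphi_h$
  vanish.

  \begin{claim}
    \label{clm:parity}
    We have $P_a\in\cP$. Moreover, $P_a\in\cP_0$ if and only if every
    row of $\pi_a$ contains an even number of elements of $z$.
  \end{claim}

  \begin{proof}
    Expanding (\ref{eq:encode}) writes $P_a$ as a combination of the
    products $\lambda_i\lambda_j$. By Lemma~\ref{lem:code}, it lies in
    $\cP$, and $\varphi_h(P_a)=\sum_cx^a_{h,c}y^a_{h,c}$. This is the
    number of elements of $z$ in row $h$, taken in a field of
    characteristic $2$.
  \end{proof}

  We can now give the protocol. Identify $[d]$ with $\B^{\log d}$. We
  may assume that $\rho\le\log d$, since further public coins can be
  ignored. Fix a basis of $\cP_0$. Merlin describes a function by its
  coordinates in this basis, so whatever he sends lies in $\cP_0$. The
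  protocol appears in Figure~\ref{fig:protocol}.

  \begin{algorithm}[ht]
    \caption{The canonical $\AM$ protocol}
    \label{fig:protocol}
    \small\medskip\noindent
    {\bf The prover (Merlin):}
    \begin{enumerate}
    \item Read the public string $r\in\B^\rho$.
    \item For every $a\in[d]$ that begins with $r$, send a function
      $\hat P_a\in\cP_0$, claimed to be $P_a$.
    \end{enumerate}
    {\bf The verifiers (Alice and Bob):}
    \begin{enumerate}
    \item Extend $r$ to an index $a\in[d]$ using hidden coins.
    \item Perform $2048$ independent trials in parallel. In each
      trial:
      \begin{enumerate}
      \item Choose $\xi\in E$ and $h\in[w]$ uniformly, using hidden
        coins.
      \item Alice sends $X^a_c(\xi)$ and $x^a_{h,c}$ for all
        $c\in[t]$.
      \item Bob rejects if
        $\hat P_a(\xi)\ne\sum_cX^a_c(\xi)Y^a_c(\xi)$.
      \item Bob rejects if $x^a_{h,c}=y^a_{h,c}=1$ for some $c$.
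      \end{enumerate}
    \item If no trial rejected, Bob accepts.
    \end{enumerate}
  \end{algorithm}

  Alice sends $11t$ bits in each trial, so $T=O(t)$. Merlin sends
  $d/2^\rho$ functions, and each takes $O(w)$ bits because
  $\dim\cP_0\le|E|=O(w)$. Since $d=O(\log t)$, the proof has the
  stated length. It remains to check correctness.

  \begin{enumerate}
  \item \textbf{Completeness:} Suppose $z=\emptyset$. By
    Claim~\ref{clm:parity}, Merlin can send $\hat P_a=P_a$ for every
    $a$. Neither test then ever rejects.

  \item \textbf{Soundness:} Suppose $z\ne\emptyset$, and fix Merlin's
    answer to every $r$. This fixes a function $\hat P_a\in\cP_0$ for
    every $a\in[d]$. Choose $S\subseteq z$ of size $\min\{|z|,k\}$.
    The index $a$ is uniform in $[d]$, so $\pi_a$ spreads $S$ with
    probability greater than $3/4$. Fix such an $a$.

    If $|z|\le k$, then $S=z$ meets more than $|z|/2$ rows, so some
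    row contains exactly one element of $z$. By
    Claim~\ref{clm:parity} we have $P_a\notin\cP_0$, and hence
    $\hat P_a\ne P_a$. By Lemma~\ref{lem:code}, test (c) rejects in
    each trial with probability at least $3/4$.

    If $|z|>k$, then $z$ meets more than $k/2=w/512$ rows. Test (d)
    then rejects in each trial with probability greater than $1/512$.

    In both cases all trials pass with probability at most
    $(1-1/512)^{2048}\le e^{-4}$. Therefore
    $\val(x,y)\le1/4+e^{-4}<1/3$. \qedhere
  \end{enumerate}
\end{proof}

The hidden randomness consists of a constant number of samples from
sets of size $O(n)$. Alice can therefore draw it privately and send it
to Bob, at an additional cost of $O(\log n)$ bits.

\section{The MA Communication Complexity of \emph{Set Disjointness}}
We first read off the upper bounds that follow from
Section~\ref{sec:canonical}. We then show which of them are tight, and
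in what sense.

\subsection{Upper Bound}
\begin{theorem}
  \label{thm:ma}
  $\DISJ_n$ has an online $\MA$ protocol of cost $O(\sqrt{n\log n})$.
  It also has an online $\AM_\rho$ protocol of cost $O(\sqrt n)$ with
  $\rho=\lceil\log\log n\rceil$.
\end{theorem}

\begin{proof}
  Apply Theorem~\ref{thm:main}. For the first statement take $\rho=0$
  and $t=\lceil\sqrt{n\log n}\rceil$. For the second take
  $t=\lceil\sqrt n\rceil$.
\end{proof}

When the intersection is known to be small, a constant number of
layouts is enough.

\begin{theorem}
  \label{thm:promise}
  Let $0<\eta\le1/2$ be a constant, and let $1\le k\le n^{1/2-\eta}$.
  The $\MA$ communication complexity of $\DISJ_n^{\le k}$ is
  $\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
  The lower bound is Theorem~\ref{thm:klauck}. For the upper bound,
  take $t=\lceil\sqrt n\rceil$ and $\rho=0$, and apply
  Lemma~\ref{lem:spread} with the given $k$. Here $w\ge\sqrt n/2$, so
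  $\gamma\ge n^\eta/256$. For large $n$, condition (\ref{eq:d}) holds
  with $d=O(1/\eta)$.

  Run the protocol of Figure~\ref{fig:protocol} with these layouts.
  Under the promise, only the first case of the soundness analysis can
  occur, and it applies unchanged. The cost is
  $O(t+dw)=O(\sqrt n)$.
\end{proof}

\subsection{Lower Bound}
The $\AM$ protocol of Theorem~\ref{thm:ma} is optimal among online
protocols. This follows from the standard argument of
\cite{CCMT14,CCGT14}, which we include for completeness.

\begin{theorem}
  For every $\rho$, every online $\AM_\rho(T,W)$ protocol for
  $\DISJ_n$ satisfies $T\cdot W=\Omega(n)$. Hence the online $\AM$
  complexity of $\DISJ_n$ is $\Theta(\sqrt n)$.
\end{theorem}

\begin{proof}
  We remove Merlin. The players draw $r$ and run the verification
  $K=O(W)$ times with independent coins. Alice can do so because her
  message does not depend on the proof. For each of the fewer than
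  $2^{W+1}$ proofs, Bob computes the fraction of the runs that accept
  it. By Hoeffding's inequality and a union bound, with probability at
  least $0.99$ all these fractions are within $0.01$ of the true
  acceptance probabilities.

  Bob accepts with probability equal to the largest fraction. His
  overall acceptance probability is within $0.02$ of $\val(x,y)$, so
  his error is at most $1/3+0.02$. Theorem~\ref{thm:ks} gives
  $KT=\Omega(n)$.
\end{proof}

We turn to the logarithmic factor in the $\MA$ protocol. The only
purpose of Merlin's proof there is to certify a fixed list of parities
of $x\cap y$. The next definition gives the players any such list for
free.

\begin{definition}
  A \emph{sketch protocol} with modulus $M$, length $W$ and $\rho$
  coins is specified as follows. For each $r\in\B^\rho$ there are an
  abelian group $G_r$ of size at most $2^W$, in which $M\cdot g=0$ for
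  all $g$, and elements $g_{r,1},\ldots,g_{r,n}\in G_r$. The players
  are told a uniform $r$ and the true value of
  \begin{align*}
    \sum_{i\in x\cap y}g_{r,i}.
  \end{align*}
  They then run an arbitrary public-coin protocol of $T$ bits, and
  must compute $\DISJ_n(x,y)$ with overall error at most $1/3$. The
  cost is $T+W$.
\end{definition}

\begin{theorem}
  \label{thm:sketch}
  Let $n$ be sufficiently large. Suppose that $2\le M\le n^{1/10}$ and
  $\log n\le2^\rho W\le n^{2/3}$. Then every sketch protocol for
  $\DISJ_n$ with these parameters satisfies
  \begin{align*}
    T=\Omega\Big(\frac{n\log n}{M\cdot2^\rho W}\Big).
  \end{align*}
\end{theorem}

\begin{proof}
  Put $V=2^\rho W$ and $G=\prod_rG_r$, so that $|G|\le2^V$. For
  $S\subseteq[n]$, let $\sigma(S)\in G$ be the tuple whose $r$'th
  entry is $\sum_{i\in S}g_{r,i}$. Put $k=\lceil10V/\log n\rceil$.
  Then $10\le k\le11V/\log n$ and $|G|\le n^{k/10}$.

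  \begin{claim}
    \label{clm:zerosum}
    Every $U\subseteq[n]$ with $|U|\ge n/2$ contains a nonempty set
    $Z$ with $|Z|\le Mk$ and $\sigma(Z)=0$.
  \end{claim}

  \begin{proof}
    The set $U$ has at least $(n/2k)^k$ subsets of size $k$. Since
    $k\le11n^{2/3}$, some value of $\sigma$ is shared by at least
    \begin{align*}
      \Big(\frac{n^{9/10}}{2k}\Big)^k
      \ge\Big(\frac{n^{7/30}}{22}\Big)^k
      \ge(CM\log k)^k
    \end{align*}
    of them, where $C$ is the constant of
    Theorem~\ref{thm:sunflower}. These subsets contain a sunflower
    with $M$ petals. Its members are distinct and have equal size, so
    its petals are nonempty. The petals are also disjoint, and they
    have a common value $g$ under $\sigma$. Their union $Z$ satisfies
    $\sigma(Z)=M\cdot g=0$.
  \end{proof}

  Apply Claim~\ref{clm:zerosum} repeatedly to the unused elements, for
  as long as at least $n/2$ remain. This yields disjoint nonempty sets
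  $Z_1,\ldots,Z_m$ with $\sigma(Z_j)=0$ for all $j$, where
  \begin{align*}
    m\ge\frac n{2Mk}\ge\frac{n\log n}{22MV}.
  \end{align*}

  Given an instance $u,v\subseteq[m]$ of $\DISJ_m$, the players form
  $x=\bigcup_{j\in u}Z_j$ and $y=\bigcup_{j\in v}Z_j$. Then
  $x\cap y=\bigcup_{j\in u\cap v}Z_j$. This set is empty exactly when
  $u\cap v$ is, and its sketch is $0$ for every $r$. The players can
  thus simulate the sketch protocol with no help at all. By
  Theorem~\ref{thm:ks}, $T=\Omega(m)$.
\end{proof}

\begin{corollary}
  \label{cor:sketch}
  Let $M\ge2$ be a constant. The least cost of a sketch protocol for
  $\DISJ_n$ with modulus $M$ and $\rho=0$ is
  $\Theta(\sqrt{n\log n})$. A sketch protocol with modulus $M$ and
  cost $O(\sqrt n)$ must have $\rho\ge\log\log n-O(1)$.
\end{corollary}

\begin{proof}
  For the upper bound, take the layouts of
  Section~\ref{sec:canonical} with $t=\lceil\sqrt{n\log n}\rceil$. Let
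  the sketch in $\Z_M^{dw}$ count the elements of $x\cap y$ in every
  row of every layout. The players reject if the sketch is nonzero,
  and otherwise they run test (d) as in Figure~\ref{fig:protocol}. A
  row with exactly one common element has a nonzero count, so the same
  soundness analysis applies.

  For the lower bound with $\rho=0$, we may assume $W\le n^{2/3}$. If
  $W<\log n$, then Theorem~\ref{thm:sketch}, applied with length
  $\lceil\log n\rceil$, gives $T=\Omega(n)$. Otherwise it gives
  $T\cdot W=\Omega(n\log n)$.

  For the last statement, we may assume $2^\rho\le\log n$ and
  $W=\Theta(\sqrt n)$. Theorem~\ref{thm:sketch} gives
  $T=\Omega(\sqrt n\log n/2^\rho)$, and so $2^\rho=\Omega(\log n)$.
\end{proof}

Corollary~\ref{cor:sketch} does not cover sketches whose modulus grows
with $n$, such as those of \cite{AW09,Che20}. Nor does it cover
protocols that extract other information from the proof. Whether
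either freedom allows cost $o(\sqrt{n\log n})$ remains open.

\section{The MA Streaming Complexity of \emph{Set Disjointness}}
In the streaming version of the problem, the input is a sequence of
tokens $(\mathrm A,i)$ for $i\in x$ and $(\mathrm B,i)$ for $i\in y$.
Each token appears once, in an arbitrary order. The verifier reads the
stream once, and then reads Merlin's proof once. Our verifier is
non-uniform: the layouts and the code depend only on $n$ and $t$, and
are not charged to its memory.

\begin{theorem}
  For every $2\le t\le n$, there is an $\MA$ streaming algorithm for
  $\DISJ_n$ that uses $O(t+\log n)$ bits of space and a proof of
  $O(\frac nt\log t)$ bits. In particular, both quantities can be made
  $O(\sqrt{n\log n})$.
\end{theorem}

\begin{proof}
  The verifier plays both Alice and Bob in Figure~\ref{fig:protocol},
  with $\rho=0$. Before the stream begins, it draws $a$ and the pairs
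  $(\xi,h)$ for all trials. These take $O(\log n)$ bits.

  For each trial and each column $c$, it stores $X^a_c(\xi)$,
  $Y^a_c(\xi)$, $x^a_{h,c}$ and $y^a_{h,c}$, all initially zero. This
  takes $O(t)$ bits. Suppose that a token $(\mathrm A,i)$ arrives, and
  that $\pi_a$ places $i$ in row $h'$ and column $c$. The verifier
  adds $\lambda_{h'}(\xi)$ to $X^a_c(\xi)$, and if $h'=h$ it sets
  $x^a_{h,c}=1$. Tokens $(\mathrm B,i)$ are handled in the same way.
  By (\ref{eq:encode}), the stored values are correct when the stream
  ends.

  The proof lists the coordinates of $\hat P_1,\ldots,\hat P_d$ in the
  fixed basis of $\cP_0$. The verifier skips to $\hat P_a$ and
  accumulates each value $\hat P_a(\xi)$ one coordinate at a time,
  using $O(\log n)$ bits. It then performs tests (c) and (d).
  Completeness and soundness are as in Theorem~\ref{thm:main}.
\end{proof}

\end{document}
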